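\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gs}{\mathfrak{s}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gi}{\mathfrak{i}}
\newcommand{\gj}{\mathfrak{j}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
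\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\dv}{\mathrm{div}}

\begin{document}

\title{Superconformal algebras in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We describe the simple Lie superalgebras obtained by adjoining finitely many fields to the Lie algebra of vector fields on a smooth affine variety $X$. No assumption is made on the form of the bracket. We prove that they are exactly the minimal ideals of the symmetry algebras of certain geometric structures on supervarieties lying over finite \'etale covers of $X$. The local models form seven series and four exceptional algebras. For the torus, the finiteness hypothesis follows from a bound on the dimensions of the homogeneous components. This gives the analogue of the Kac--van de Leur conjecture in every dimension.
\end{abstract}

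\maketitle

\section*{Introduction}

In 1988, Kac and van de Leur \cite{KvdL} defined a superconformal algebra as a simple $\Z$-graded Lie superalgebra that contains the vector fields on $\C^\times$ and has homogeneous components of bounded dimension. They conjectured that every such algebra consists of the vector fields on a supercircle preserving a geometric structure from a short list. An exceptional algebra was added to the list in \cite{ChK,GLS}. The algebras spanned by finitely many mutually local fields were classified by Fattori and Kac \cite{FK}, and the parallel problem for unital Jordan superalgebras was solved in \cite{KMZ}. The general classification appears in the recent preprint of Chen, Liu and Yang \cite{CLY}, which relies on finite Lie conformal superalgebras.

The question is not confined to the circle. Following Ovsienko \cite{Ovs}, Leidwanger and Morier-Genoud \cite{LMG1} attach a Lie superalgebra to every Lie antialgebra. Their construction produces the Neveu--Schwarz algebra, and also its analogues on punctured Riemann surfaces \cite{LMG2}, which are not graded in general. In higher dimension, vector fields extend to polyvector fields with the Schouten bracket, and there are exceptional extensions in dimensions three and four. One would like to know all the ways of enlarging the Lie algebra $\Vect(X)$ to a simple Lie superalgebra by means of finitely many fields.

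The present paper treats this question for an arbitrary smooth affine variety $X$ of dimension $n\geq1$. Let $L\supset\Vect(X)$ be a simple Lie superalgebra. We only impose a condition on $L$ as a $\Vect(X)$-module. It holds, for instance, if $L$ has a finite filtration whose factors are quotients of modules of tensor fields. Our main result (Theorem \ref{main}) reconstructs from $L$ a finite \'etale cover $X'$ of $X$, a supervariety $Y$ with reduced variety $X'$, and a geometric structure on $Y$, such that $L$ is the minimal ideal in the algebra of vector fields preserving the structure. The theorem has a converse. In the notation of Kac \cite{Kac,CK1}, the local model of the structure is one of
\begin{equation}\label{list}
\begin{array}{ll}
n=1: & W(1,q),\quad S(1,q)\ (q\geq2),\quad K(1,q),\quad E(1,6);\\[4pt]
n\geq2: & W(n,q),\quad S(n,q)\ (q\geq1),\quad HO(n,n),\quad KO(n,n+1),\\[2pt]
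& SKO(n,n+1;\beta)\ (\beta\neq-1),\quad SKO^\sim(n,n+1)\ (n\text{ odd}),\\[2pt]
& E(3,6)\text{ and }E(3,8)\ (n=3),\quad E(4,4)\ (n=4).
\end{array}
\end{equation}
We deduce (Theorem \ref{torus}) that a graded-simple $\Z^n$-graded Lie superalgebra with components of bounded dimension, containing the vector fields on the $n$-dimensional torus as a graded subalgebra, is of this form with $Y$ a supertorus. Every model in \eqref{list} occurs. For $n=1$, Theorem \ref{torus} is a geometric form of the classification obtained in \cite{CLY}. As far as we know, the results are new for all other varieties, including curves of positive genus and tori of dimension $n\geq2$. The structures with a given local model may have moduli, as they already do on the circle, and we do not enumerate them up to isomorphism.

Our starting point is a relation found in \cite{LMG1}. In the enveloping algebra of the Lie antialgebra $\mathcal{AK}(1)$, the product $A_iA_j$ of two odd generators is an affine function of $i$ when $i+j$ is fixed. There it is an obstruction to the PBW property. For vector fields on a torus, relations of this kind are the differentiator identities of Billig and Futorny \cite{BF}. We write them without coordinates and show that they force the bracket of $L$ to be continuous at each point of $X$. This requires proof, since invariant bilinear maps on tensor fields need not be differential operators \cite{IM}. In the conformal and pseudoalgebra theories \cite{FK,BDK} locality is an axiom; for locality results on the circle, see \cite{MMZ,CLY}. We use two classification theorems: that of simple linearly compact Lie superalgebras \cite{Kac,CK1} and, for the torus only, that of cuspidal modules \cite{BF}.

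The text is divided into five sections.

In Section \ref{Defs}, we define extensions of finite type and recall the local models.

In Section \ref{Local}, we establish the locality of the bracket and embed $L$ densely into one of the models.

In Section \ref{Links}, we state and prove the main theorem. As a special case, we characterize the Lie superalgebras attached to the Lie antialgebras of curves.

Section \ref{Torus} treats the torus.

Section \ref{Appendix} contains the proofs of three auxiliary statements of Section \ref{Defs}.

\section{Modules and extensions of finite type}\label{Defs}

\subsection{Notations}\label{nota}
The ground field is $\C$, and $\otimes$ means $\otimes_\C$. Ideals and subalgebras of superalgebras are $\Z_2$-graded, and points are closed points. We fix a smooth irreducible affine variety $X$ of dimension $n\geq1$ and set
$$
A=\Oc(X),\qquad \V=\Vect(X)=\Der(A),\qquad I=\ker(A\otimes A\to A).
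$$
Vector bundles are identified with finitely generated projective modules. On a tensor product of several $A$-modules, $I_{ij}$ denotes the ideal $I$ acting through the factors $i$ and $j$. For a point $p$ with maximal ideal $\gm_p$ and a $\V$-module $M$, we write
$$
\V_p^k=\gm_p^k\V,\qquad M_p^k=\V_p^kM,
$$
with the convention $\V_p^k=\V$ for $k\leq0$.

We use two elementary facts on differential operators between vector bundles.
\begin{enumerate}
\item[(D1)] A bidifferential operator $E\otimes E'\to E''$ vanishes on $I^l(E\otimes E')$, for some $l$ depending only on its orders. Indeed, it is killed by powers of $I_{13}$ and $I_{23}$, where $3$ refers to the target, and $I_{12}\subset I_{13}+I_{23}$.
\item[(D2)] If a linear map $D:E\to E'$ satisfies $D(\gm_p^lE)\subset\gm_pE'$ for a fixed $l$ and all $p$, then $D$ is a differential operator. Indeed, its iterated commutator with $l$ functions $f_i$ vanishes at $p$, as one sees on replacing $f_i$ by $f_i-f_i(p)$.
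\end{enumerate}

The next two lemmas are proved in Section \ref{Appendix}.

\begin{lem}\label{comm}
Let $C$ be a commutative algebra, $Z$ a $C$-module, and $\ga,\gb$ ideals of $A\otimes C$. The image of $\ga_{13}\gb_{23}(\V\otimes\V\otimes Z)$ under $\xi\otimes\eta\otimes z\mapsto[\xi,\eta]\otimes z$ contains $\ga\gb(\V\otimes Z)$. In particular,
$$
[\V_p^i,\V_p^j]\supset\V_p^{i+j}\qquad(i,j\geq0).
$$
\end{lem}

\begin{lem}\label{proj}
Let a Lie superalgebra act on a smooth affine supervariety $Y$ by vector fields spanning every tangent space. A finitely generated $\Oc(Y)$-module carrying an action of this superalgebra that satisfies the Leibniz rule is a vector bundle.
\end{lem}

\subsection{Definitions}
A bilinear map on $\V\times\V$ is \textit{local of order $m$} if it vanishes on $I^m(\V\otimes\V)$. A $\V$-module $M$ is \textit{local} if the map $(\xi,\eta)\mapsto\xi\eta\in\End(M)$ is local of some order. For $X=\C^\times$ and $e_i=t^{i+1}\partial_t$, this says that the operator $e_ie_j$ is a polynomial in $i$ of bounded degree when $i+j$ is fixed.

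The \textit{jet modules} of $M$ are
$$
J^kM=(A\otimes M)\,\big/\,\big(I^k(A\otimes\V)\big)\cdot M,\qquad\text{where }(f\otimes\xi)\cdot v=f\otimes\xi v.
$$
They are $A$-modules through the first factor, and the fibre of $J^kM$ at $p$ is $M/M_p^k$. The \textit{diagonal action}
$$
\xi(f\otimes v)=\xi(f)\otimes v+f\otimes\xi v
$$
descends to $J^kM$, since the diagonal action on $A\otimes A$ preserves $I$. It satisfies the Leibniz rule.

\begin{defn}
A $\V$-module $M$ is \textit{of finite type} if it is local and the $A$-modules $J^kM$ are finitely generated. An \textit{extension} of $\V$ is a Lie superalgebra $L$ containing $\V$ as a subalgebra of its even part. It is of finite type if it is so as a $\V$-module.
\end{defn}

In an extension we often write $\xi a$ for $[\xi,a]$.

\subsection{Main examples}
A \textit{bundle module} is a vector bundle $E$ with an action of $\V$ such that $\xi(fv)=\xi(f)v+f\,\xi v$, and such that $\xi\mapsto\xi v$ is a differential operator whose order is bounded independently of $v$. Tensor fields, densities, jets of these, and their twists by flat connections are bundle modules.

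\begin{prop}\label{class}
Bundle modules and finite-dimensional trivial modules are of finite type. Quotients of modules of finite type are of finite type. If $M'\subset M$ and $M/M'$ are of finite type, then so is $M$.
\end{prop}

The proof is given in Section \ref{Appendix}. In particular, the spaces of exact forms and of closed forms are of finite type.

\begin{ex}\label{spin}
Let $X$ be a curve and $F$ a line bundle with an isomorphism $F\otimes_AF\simeq\V$. Then $\V\oplus F$ is an extension of finite type, the bracket of two odd elements being their product. It is the Lie superalgebra adjoint to the Lie antialgebra $A\oplus F$, see \cite{LMG1,LMG2}.
\end{ex}

\subsection{The local models}\label{models}
Kac \cite{Kac} proved that an infinite-dimensional linearly compact Lie superalgebra $\g$ without non-trivial closed ideals belongs to one of the ten series
\begin{gather*}
W(d,q),\ S(d,q),\ H(d,q),\ K(d,q),\ HO(d,d),\ SHO(d,d),\ SHO^\sim(d,d),\\
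KO(d,d+1),\ SKO(d,d+1;\beta),\ SKO^\sim(d,d+1),
\end{gather*}
or is one of $E(1,6)$, $E(3,6)$, $E(3,8)$, $E(4,4)$, $E(5,10)$. We follow the conventions of \cite{CK1,CK2}. Each $\g$ is a transitive algebra of formal vector fields, and the first index $d$ is the number of even variables. The letter $W$ stands for all vector fields, $S$ refers to a volume form, $H$ and $K$ to symplectic and contact forms, and $HO$ and $KO$ to their odd versions. We need the following properties.

\begin{enumerate}
\item[(K1)] There is an open subalgebra $\g^0$, invariant under all continuous automorphisms, whose even part consists of the even fields vanishing at the origin. We take the one fixed in \cite[\S4]{CK1}. It is the principal subalgebra, except for $S(1,2)$, $SHO(3,3)$ and $SKO(2,3;1)$.
\item[(K2)] The even part of $\g$ induces on the underlying $d$-dimensional disc one of Cartan's algebras $W_d$, $S_d$, $H_d$, $K_d$. In particular, the space of its $j$-jets has dimension at least $cj^d$, with $c>0$.
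\item[(K3)] The induced algebra is $W_d$ only if $\g$ appears in \eqref{list} with $n=d$.
\end{enumerate}

Properties (K2) and (K3) are read off from the definitions. The even part preserves a symplectic form for $H(d,q)$, a contact structure for $K(d,q)$, and a volume form for $S(d,0)$, $SHO$, $SHO^\sim$ and $E(5,10)$. In $SKO(d,d+1;\beta)$, with odd variables $\theta_1,\dots,\theta_d,\tau$, a Hamiltonian $\sum f_i(x)\theta_i+g(x)\tau$ induces the field $\xi=\sum(f_i+gx_i)\partial_{x_i}$, and the defining equation reads
\begin{equation}\label{sko}
\dv(\xi)=d\,(1+\beta)\,g.
\end{equation}
This excludes $\beta=-1$.

We also recall the \textit{realization theorem} \cite{Bl,Sch}. If a Lie superalgebra $\mathfrak{k}$ acts transitively on a formal superdisc with stabilizer $\gs$, then the algebra of functions on the disc is equivariantly isomorphic to $(\U(\mathfrak{k})/\gs\,\U(\mathfrak{k}))^*$. Conversely, every subalgebra of finite codimension defines such an action. The \textit{model} of $\g$ is its action on the formal superdisc defined by $\g^0$.

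\section{Locality and completion}\label{Local}

\subsection{Locality of the bracket}

\begin{prop}\label{auto}
Let $L$ be an extension of $\V$ which is local of order $m$ as a module. For all $a,b\in L$, the map $(\xi,\eta)\mapsto[\xi a,\eta b]$ is local of order $2m$.
\end{prop}

\begin{proof}
One has
$$
[\xi a,\eta b]+[\eta a,\xi b]=\xi\eta[a,b]-[\xi\eta a,b]-[a,\xi\eta b],
$$
so the left hand side is local of order $m$. Replace $a$ by $\zeta a$. The trilinear map
$$
(\xi,\zeta,\eta)\longmapsto[\xi\zeta a,\eta b]+[\eta\zeta a,\xi b]
$$
vanishes on $I_{13}^m\V^{\otimes3}$, and its second term vanishes on $I_{23}^m\V^{\otimes3}$. Hence the first term vanishes on $I_{13}^mI_{23}^m\V^{\otimes3}$. This subspace is stable under the exchange of $\xi$ and $\zeta$, so $[\,[\xi,\zeta]a,\eta b]$ also vanishes on it. It remains to apply Lemma \ref{comm} with $C=A$, $Z=\V$ and $\ga=\gb=I^m$.
\end{proof}

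Locality allows one to move a zero from one argument to the other.

\begin{lem}\label{transfer}
If $\Psi$ is local of order $m$, then $\Psi(\V_p^i\otimes\V_p^j)\subset\Psi(\V_p^{i+j-m}\otimes\V)$ for $i,j\geq0$.
\end{lem}

\begin{proof}
Since $A\otimes\gm_p\subset\gm_p\otimes A+I$, one has $\gm_p^i\otimes\gm_p^j\subset\gm_p^{i+j-m}\otimes A+I^m$.
\end{proof}

It also shows that jets detect every element which is not invariant.

\begin{lem}\label{detect}
Let $M$ be of finite type and local of order $m$. If $v\in M_p^m$ for all $p\in X$, then $\V v=0$.
\end{lem}

\begin{proof}
By Lemma \ref{proj}, $J^mM$ is a vector bundle. Its section $1\otimes v$ vanishes at every point, so $1\otimes v\in(I^m(A\otimes\V))\cdot M$. For $\zeta\in\V$, the map $A\otimes M\to M$, $f\otimes w\mapsto(f\zeta)w$, kills this subspace by locality. It sends $1\otimes v$ to $\zeta v$.
\end{proof}

\subsection{The filtration at a point}
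For an extension $L$, a point $p$ and $k\geq0$, define
$$
N_p^k=L_p^k+[L_p^k,L_p^k].
$$
We omit $p$ when it is fixed. By Lemma \ref{comm}, $\V^k\subset L^k$.

\begin{lem}\label{cont}
For every extension $L$, one has $[L,N^{2k}]\subset N^k$. In particular, the ideal of $L$ generated by $\V$ is $\V L+[\V L,\V L]$.
\end{lem}

\begin{proof}
Lemma \ref{comm} gives $L^{2k}\subset\V^kL^k$. For $\xi\in\V^k$, $a\in L^k$ and $b\in L$,
$$
[b,\xi a]=\xi[b,a]-[\xi b,a]\in N^k.
$$
Thus $[L,L^{2k}]\subset N^k$. By the Jacobi identity, $[L,[L^{2k},L^{2k}]]\subset[L,L^{2k}]$. The last assertion is the case $k=0$.
\end{proof}

In the rest of this section, $L$ is a simple extension of finite type, local of order $m$.

\begin{lem}\label{estim}
\begin{enumerate}
\item[(i)] $\V^jN^k\subset L^{j+k-2m}$ for all $j,k\geq0$.
\item[(ii)] $\dim L/L^k=O(k^n)$.
\item[(iii)] $N_p^{3m}\neq L$ for at least one point $p$.
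\end{enumerate}
\end{lem}

\begin{proof}
(i) The map $(\zeta,\xi)\mapsto\zeta\xi a$ is local of order $m$. The map
$$
(\zeta,\xi)\longmapsto\zeta[\xi a,b]=[\zeta\xi a,b]+[\xi a,\zeta b]
$$
is local of order $2m$ by Proposition \ref{auto}. Apply Lemma \ref{transfer} to both.

(ii) By Lemma \ref{transfer}, $\V^jL^{m+1}\subset L^{j+1}$. So $L^j/L^{j+1}$ is a quotient of $(\V^j/\V^{j+1})\otimes(L/L^{m+1})$, which has dimension $O(j^{n-1})$. Moreover, $L/L^0$ is finite-dimensional.

(iii) Otherwise (i) gives $\V L\subset L_p^m$ for all $p$. Then $\V\V L=0$ by Lemma \ref{detect}, whereas $\V\V L\supset\V$.
\end{proof}

\subsection{The bundle of completions}\label{bundles}
By Lemma \ref{cont}, the completion
$$
\widehat L_p=\varprojlim\,L/N_p^k
$$
is a linearly compact Lie superalgebra. Let $\widehat N_p^k$ be the closure of the image of $N_p^k$.

These completions form a family. In the Lie superalgebra $A\otimes L$ over $A$, set $\bar L^k=(I^k(A\otimes\V))\cdot L$ and
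$$
\Lc_k=(A\otimes L)\big/\big(\bar L^k+[\bar L^k,\bar L^k]\big).
$$
This is a quotient of $J^kL$ carrying the diagonal action. Hence it is a vector bundle, with fibres $L/N_p^k$. Applying Lemma \ref{cont} in each fibre, we see that the bracket induces bundle maps $\Lc_{2k}\otimes_A\Lc_{2k}\to\Lc_k$. These maps and the projections $\Lc_{k+1}\to\Lc_k$ are $\V$-equivariant.

The action of $\xi\in\V$ on $\Lc_k$ is a linear differential equation along the trajectories of $\xi$. The local holomorphic flow of $\xi$ therefore lifts to $\Lc_k$, on a domain independent of $k$, and the lifts respect brackets and projections. Composing the flows of $n$ fields independent at $p$, we obtain a simultaneous holomorphic trivialization near $p$ of all the $\Lc_k$, with their brackets and projections. Since $X$ is connected, the filtered algebras $\widehat L_p$ are all isomorphic. They are non-zero by Lemma \ref{estim}(iii).

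\subsection{Simple quotients}

\begin{thm}\label{local}
Let $L$ be a simple extension of finite type and $p\in X$.
\begin{enumerate}
\item[(i)] The set of maximal closed ideals $\gj$ of $\widehat L_p$ is finite and non-empty, and the map $\widehat L_p\to\prod_\gj\widehat L_p/\gj$ is onto.
\item[(ii)] Each quotient $\g=\widehat L_p/\gj$ belongs to the list \eqref{list} and contains $L$ as a dense subalgebra. Moreover, $\V\cap\g^0=\V_p^1$, and $\V+\g^0$ contains the even part of $\g$.
\end{enumerate}
\end{thm}

\begin{proof}
Recall that sums of two closed subspaces, and images of continuous maps, are closed in linearly compact spaces.

(i) Put $c=2m+1$. We claim that a closed ideal $\gj$ with $\gj+\widehat N^c=\widehat L$ equals $\widehat L$. Let $\widehat L^j$ be the closure of the image of $L^j$. Applying $\V^j$ and using Lemma \ref{estim}(i), we get $\widehat L^j\subset\gj+\widehat L^{j+1}$ for all $j\geq0$. Since $\gj$ is closed, it contains $\widehat L^0$. The claim follows, because $L^0$ generates $L$ by Lemma \ref{cont}.

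Thus a closed ideal is proper if and only if its image in the finite-dimensional space $\widehat L/\widehat N^c$ is proper. The closure of the union of a chain of proper closed ideals is therefore proper, and maximal closed ideals exist.

Let $\gj_1,\dots,\gj_s$ be distinct maximal closed ideals. The quotients $\g_i$ are topologically simple, and they are not abelian since $L$ is perfect. Each $\gj_l$ with $l\neq i$ maps onto $\g_i$. Taking iterated brackets, we see that $\bigcap_{l\neq i}\gj_l$ has non-zero image in $\g_i$, hence maps onto it. So $\widehat L\to\prod\g_i$ is onto. The image of $\widehat N^c$ is proper in each factor, whence $s\leq\dim L/N^c$.

(ii) The map $L\to\g$ has dense image, and is injective because $L$ is simple. So $\g$ is one of the algebras of Section \ref{models}; let $d$ be its first index. Denote by $\g_{(j)}$ the open subspace of fields vanishing to order at least $j$ at the origin of the model. Choose $k$ with $\V^k\subset\g_{(2)}$. Lemma \ref{comm} gives $\V^{jk}\subset\g_{(j+1)}$, hence $L^{jk}\subset\g_{(j)}$. By Lemma \ref{estim}(ii), $\dim\g/\g_{(j)}=O(j^n)$, and (K2) gives $d\leq n$.

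Since $\V^k\subset N^k$ for all $k$, the embedding of $\V$ extends continuously to its $\gm_p$-adic completion $W_n$. This extension is injective, as $W_n$ is simple. The subalgebra $W_n\cap\g^0$ is open and has codimension at most $d$. It is proper, because $\g^0$ has the ideals $\g_{(j)}$, $j\geq1$, of finite codimension and with zero intersection.

Every proper open subalgebra of $W_n$ lies in $\gm_pW_n$. Indeed, a field which does not vanish at $p$ is $\partial_{x_1}$ in suitable coordinates, and $(\ad\,\partial_{x_1})^k$ maps $\gm_p^kW_n$ onto $W_n$. Therefore $d=n$, $W_n\cap\g^0=\gm_pW_n$, and $\V+\g^0$ contains the even part of $\g$. The disc underlying the model is thus identified with the formal neighbourhood of $p$, and $\g$ induces all the vector fields on it. We conclude by (K3).
\end{proof}

\section{Links between extensions and supervarieties}\label{Links}

\subsection{Geometric structures}
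Let $\g$ belong to the list \eqref{list}. Following Cartan, we describe a geometric structure by the differential equations of its infinitesimal symmetries.

\begin{defn}
A \textit{$\g$-structure} $R$ on a smooth affine supervariety $Y$ is a sequence of subbundles $R^j$ of the bundles of $j$-jets of vector fields, with the following property. The formal neighbourhood of every point can be identified with the model of $\g$ in such a way that each $R^j$ is spanned there by the $j$-jets of the elements of $\g$. We denote by $\Vect(Y,R)$ the space of vector fields whose $j$-jet is a section of $R^j$ for every $j$.
\end{defn}

Let $\g_y$ be the resulting copy of $\g$ among the formal vector fields at $y$. It is the inverse limit of the fibres $R^j_y$. Hence $\Vect(Y,R)$ consists of the fields whose expansion at each $y$ lies in $\g_y$, and it is a Lie superalgebra.

Suppose that the reduced variety $X'$ of $Y$ is a connected finite \'etale cover of $X$. Write $\Oc=\Oc(Y)$, $B=\Oc(X')$ and $\gn=\ker(\Oc\to B)$. Since $X'$ is smooth and affine, the map $\Oc\to B$ has a section which is an algebra homomorphism. We fix one. Then $\Oc$ and $T=\Vect(Y)$ become vector bundles on $X$. The $\gm_p$-adic completion $\widehat T_p$ is the product of the algebras of formal vector fields at the points $y$ over $p$. The projection of $T$ to each factor is injective.

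\begin{defn}
A \textit{natural $\g$-structure over $X$} is a $\g$-structure $R$ on such a supervariety $Y$, together with a homomorphism $\V\to\Vect(Y,R)_{\bar0}$ which lifts the action of $\V$ on $X'$ and is a differential operator $\V\to T$.
\end{defn}

We regard this homomorphism as an inclusion.

\begin{thm}\label{main}
Let $X$ be a smooth irreducible affine variety of dimension $n\geq1$.
\begin{enumerate}
\item[(i)] Let $(Y,R)$ be a natural $\g$-structure over $X$. The ideal $L(Y,R)$ of $\Vect(Y,R)$ generated by $\V$ is a simple extension of finite type. It is contained in every non-zero ideal of $\Vect(Y,R)$, and it is dense in every $\g_y$.
\item[(ii)] Every simple extension of $\V$ of finite type is isomorphic, as an extension, to $L(Y,R)$ for some $\g$ in the list \eqref{list} and some natural $\g$-structure $(Y,R)$ over $X$.
\end{enumerate}
\end{thm}

\subsection{From structures to extensions}
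Let $(Y,R)$ be a natural $\g$-structure. Put $\widetilde L=\Vect(Y,R)$, and let $\g(p)=\prod_{y\mapsto p}\g_y\subset\widehat T_p$. Consider the ideal
$$
\gi=\ker(A\otimes\Oc\to B)=I\,(A\otimes\Oc)+A\otimes\gn
$$
and the module $P=(A\otimes T)/\gi^k(A\otimes T)$. It is finitely generated over the first factor $A$, and it carries the diagonal action of $\V$. Its fibre at $p$ is the space of $(k-1)$-jets of vector fields at the points over $p$.

By (D1), the bracket $\V\otimes T\to T$ vanishes on $I^l(\V\otimes T)$ for some $l$. Since $\gn$ is nilpotent, we may fix $k$ with $\gi^k\subset I^l(A\otimes\Oc)$. We obtain a $\V$-equivariant differential operator
\begin{equation}\label{Phi}
\Phi:\V\otimes_AP\to T,\qquad\zeta\otimes(f\otimes w)\mapsto[f\zeta,w].
\end{equation}
This map is a variant of the $A$-cover of \cite{BF}.

\begin{lem}\label{full}
Let $M\subset\widetilde L$ be a $\V$-submodule which is dense in $\g(p)$ for every $p$. Then $M\supset[\V,\widetilde L]$.
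\end{lem}

\begin{proof}
The quotient of $P$ by the image of $A\otimes M$ is a vector bundle, by Lemma \ref{proj}. For $v\in\widetilde L$, its section $1\otimes v$ vanishes at every point, by density. So $1\otimes v=\sum f_i\otimes v_i$ in $P$, with $v_i\in M$. Applying \eqref{Phi}, we get $[\zeta,v]=\sum[f_i\zeta,v_i]\in M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Since $X'\to X$ is \'etale, $P$ is the direct image of the restriction to $X'$ of the bundle of $(k-1)$-jets of vector fields on $Y$. Let $E\subset P$ be the subbundle given by $R^{k-1}$. Its completion at $p$ is spanned, over the completion of $A$, by the elements $1\otimes w$ with $w\in\g(p)$. In particular $E$ is $\V$-stable, and $G=\V\otimes_AE$ is a bundle module.

Being differential, $\Phi$ extends to the completions at $p$, where \eqref{Phi} remains valid. It follows that $\Phi(G)\subset\widetilde L$, and that the closure of $\Phi(G)$ in $\widehat T_p$ contains $[\V,\g(p)]$. By Lemma \ref{cont}, the closure of $\widetilde L$ then contains the closed ideal of $\g(p)$ generated by $\V$. A closed ideal of $\g(p)$ with non-zero projection to every factor is all of $\g(p)$. So $\widetilde L$ is dense in $\g(p)$.

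For the same reason, every non-zero ideal of $\widetilde L$ is dense in $\g(p)$. In particular $L=L(Y,R)$ is dense, and hence so is every non-zero ideal of $L$. By Lemma \ref{full}, all these ideals contain $[\V,\widetilde L]$. By Lemma \ref{cont}, they contain $L$. This proves that $L$ is simple and lies in every non-zero ideal of $\widetilde L$.

By density, the map $A\otimes\widetilde L\to E$ is onto in each fibre, hence onto. Thus $[\V,\widetilde L]=\Phi(G)$ and $L=\Phi(G)+[\Phi(G),\Phi(G)]$. By (D1), the second summand is a quotient of $(G\otimes G)/I^s(G\otimes G)$ for some $s$. The latter is a bundle module, with $A$ acting through the first factor. Proposition \ref{class} shows that $L$ is of finite type.
\end{proof}

We now prove part (ii). Let $L$ be a simple extension of finite type, and let $\g$ be one of the simple quotients given by Theorem \ref{local}.

\subsection{The \'etale cover}\label{cover}
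Let $Z$ be the set of pairs $y=(p,\gj)$, where $\gj$ is a closed ideal of $\widehat L_p$ with $\widehat L_p/\gj\simeq\g$. Let $\widehat\gs_y\subset\widehat L_p$ and $\gs_y\subset L$ be the preimages of $\g^0$. By (K1), they do not depend on the choice of the isomorphism. The ideal $\gj$ is the largest ideal contained in $\widehat\gs_y$.

By Theorem \ref{local}(i) and the local trivializations of Section \ref{bundles}, there is an integer $k_0$ such that
\begin{equation}\label{unif}
\gs_y\supset N_p^{k_0}\qquad\text{for all }y=(p,\gj)\in Z.
\end{equation}
The map $y\mapsto\gs_y/N_p^{k_0}$ embeds $Z$ into a Grassmann bundle of $\Lc_{k_0}$. In a local trivialization, $Z$ is the product of the base by a finite set. So $Z$ is a closed complex submanifold, and a finite covering of $X$.

\begin{lem}\label{alg}
The set $Z$ is an algebraic subvariety, finite and \'etale over $X$.
\end{lem}

\begin{proof}
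The variety $X$, the bundles $\Lc_k$ with their brackets and projections, and the pair $(\g,\g^0)$ involve countably many constants. They are therefore defined over a countable algebraically closed field $\Bbbk\subset\C$. An element $\sigma\in\Aut(\C/\Bbbk)$ induces semilinear isomorphisms $\widehat L_p\to\widehat L_{\sigma p}$, and a semilinear automorphism of $\g$ preserving $\g^0$. Hence $\sigma Z=Z$.

Let $z\in Z$, and let $Z_z$ be the smallest closed $\Bbbk$-subvariety containing $z$. The orbit of $z$ under $\Aut(\C/\Bbbk)$ is the complement in $Z_z$ of the countably many proper closed $\Bbbk$-subvarieties. By Baire's theorem, it is dense in $Z_z$ for the classical topology. Since $Z$ is closed, $Z_z\subset Z$.

Thus $Z$ is a countable union of closed subvarieties. Given a connected component of $Z$, one of these subvarieties contains an open part of it, again by Baire's theorem. It then contains the whole component, by analytic continuation. So $Z$ is a finite union of closed subvarieties. The projection to $X$ is proper and locally biholomorphic, hence finite and \'etale.
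\end{proof}

Let $X'$ be a connected component of $Z$, and $B=\Oc(X')$. The algebra $\V$ acts on $B$, and $\Der(B)=B\otimes_A\V$. Set
$$
\gs=\{s\in B\otimes L\;|\;s(y)\in\gs_y\text{ for all }y\in X'\}.
$$
This is a Lie subalgebra over $B$, and $(B\otimes L)/\gs$ is the tautological quotient bundle on $X'$. The family $\widehat\gs_y$ is preserved by the flows of Section \ref{bundles}, so $\gs$ is stable under the diagonal action of $\V$. By Theorem \ref{local}(ii),
\begin{equation}\label{tangent}
(B\otimes L)/\gs=\Der(B)\oplus F,
\end{equation}
where the vector bundle $F$ is the odd part, and where the class of $b\otimes\xi$ is $b\xi$ for $\xi\in\V$.

\subsection{The supervariety}\label{super}
We obtain the functions on $Y$ by coinduction, in the spirit of \cite{Bl,Kos}. Let $\U$ be the enveloping algebra of $L$, with its usual filtration $\U_j$, and set
$$
Q=(B\otimes\U)/\gs\,(B\otimes\U).
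$$
Since $\gs$ is a direct summand of a free $B$-module, the PBW theorem and \eqref{tangent} give
\begin{equation}\label{grQ}
\Gr\,Q=S_B(\Der(B))\otimes_B\Lambda_BF.
\end{equation}

For $\xi\in\V$, define
$$
\nabla_\xi(b\otimes u)=\xi(b)\otimes u+b\otimes\xi u,
$$
where $\xi u$ is the product in $\U$. For $s\in\gs$ one has $\nabla_\xi(sw)=s'w+s\nabla_\xi w$, where $s'\in\gs$ is the image of $s$ under the diagonal action of $\xi$. So $\nabla$ descends to an action of $\V$ on $Q$. Since $1\otimes f\xi-f\otimes\xi\in\gs$, one has $\nabla_{f\xi}=f\nabla_\xi$ on $Q$. Therefore $Q$ is a left module over the ring $\Dc$ of differential operators on $X'$, and $\Der(B)$ acts on \eqref{grQ} by multiplication.

Lift each projective module $\Lambda^jF$, $B$-linearly, to the $j$-th term of the filtration of $Q$. By \eqref{grQ}, the resulting map
\begin{equation}\label{free}
\Dc\otimes_B\Lambda_BF\longrightarrow Q
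\end{equation}
is an isomorphism of filtered $\Dc$-modules.

Define $\Oc=\Hom_\Dc(Q,B)$. Explicitly, $\Oc$ consists of the linear maps $\varphi:\U\to B$ such that
$$
\varphi(\xi u)=\xi(\varphi(u))\quad(\xi\in\V),\qquad\quad\varphi(su)(y)=0\quad(y\in X',\ s\in\gs_y).
$$
The elements of $L$ are primitive in $\U$, so these conditions are stable under the convolution product. Thus $\Oc$ is a supercommutative algebra, on which $L$ acts by derivations through right multiplication in $\U$, with the usual sign rule.

\begin{lem}\label{Y}
The algebra $\Oc$ is the algebra of functions on a smooth affine supervariety $Y$ with reduced variety $X'$. The action of $\V$ lifts its action on $X'$. At every point $y$, the action of $L$ is transitive with stabilizer $\gs_y$.
\end{lem}

\begin{proof}
Let $\Oc^j$ be the annihilator of $\U_{j-1}$. One has $\Oc^i\Oc^j\subset\Oc^{i+j}$. By \eqref{free}, restriction identifies $\Oc$ with $\Hom_B(\Lambda F,B)$, and $\Oc^j$ with the annihilator of $\Lambda^{<j}F$. The product of $\Gr\,\Oc$ is dual to the coproduct of the symmetric superalgebra \eqref{grQ}. Hence $\Gr\,\Oc=\Lambda_BF^*$ as algebras.

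Since $B$ is smooth and $\Oc^1$ is nilpotent, $B$ lifts to an even subalgebra of $\Oc$. Lifting $F^*$ as well, we get $\Oc\simeq\Lambda_BF^*$.

The map $\Oc\to B$ is $\varphi\mapsto\varphi(1)$, and the value of $v\varphi$ at $y$ is $\pm\varphi(v)(y)$. So the fields of $\gs_y$ vanish at $y$, and $\xi\in\V$ induces $\xi$ on $B$. An odd element pairs with $\Oc^1/\Oc^2=F^*$ through its class in $F$. By \eqref{tangent}, the map $L/\gs_y\to T_yY$ is bijective.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
Since $L$ is simple, it embeds into $T=\Vect(Y)$. Fix $y\in X'$. The algebra $L$ also acts transitively on the model of $\g$, with the same stabilizer $\gs_y$. By the realization theorem, the model is $L$-equivariantly isomorphic to the formal neighbourhood of $y$. The closure $\g_y$ of $L$ among the formal vector fields at $y$ is therefore a copy of $\g$ in its model.

Let $R^j$ be the $\Oc$-span of the $j$-jets of the elements of $L$. It is stable under $L$. Lemma \ref{proj}, applied to the quotient of the jet bundle by $R^j$, shows that $R^j$ is a subbundle. Its completion at $y$ is spanned by the jets of $\g_y$, by density. So $R$ is a $\g$-structure, and $L\subset\Vect(Y,R)$.

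Let us check that this structure is natural. Let $r$ be the rank of $F$. By \eqref{unif} and Lemma \ref{cont}, an element of $N_p^{2^rk_0}$ remains in $\gs_y$ after at most $r$ brackets with elements of $L$, for every $y$ over $p$. By transitivity, it vanishes to order at least $r+1$ at all these points. Since $\gn^{r+1}=0$, it lies in $\gm_pT$. This applies to $\V_p^{2^rk_0}$, so the inclusion $\V\to T$ is a differential operator by (D2).

Distinct points over $p$ correspond to distinct maximal ideals of $\widehat L_p$. By Theorem \ref{local}(i), $L$ is dense in $\g(p)$. Lemmas \ref{full} and \ref{cont} give $L\supset L(Y,R)$. The right hand side is a non-zero ideal of $L$, so equality holds. This completes the proof of Theorem \ref{main}.\qed

\subsection{Two special cases}

\begin{cor}
A simple Lie algebra which is an extension of $\V$ of finite type is $\Vect(X')$, for a connected finite \'etale cover $X'$ of $X$.
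\end{cor}

\begin{proof}
The only Lie algebra in \eqref{list} is $W_n$. Hence $Y=X'$ and $\Vect(Y,R)=\Vect(X')$, which is simple by \cite{Jo}.
\end{proof}

\begin{cor}
Let $X$ be a curve, and let $L$ be a simple extension of finite type with $L_{\bar0}=\V$ and $L_{\bar1}\neq0$. Then $L$ is the adjoint superalgebra of one of the Lie antialgebras of Example \ref{spin}.
\end{cor}

\begin{proof}
By density, the even part of $\g(p)$ is $W_1$. Hence $X'=X$ and $\g=K(1,1)$. The odd part of $\g_p$ is the module of formal densities of weight $-\frac12$, with the product as bracket. It maps isomorphically onto the completion of the line bundle $F$ of \eqref{tangent}.

Thus $L_{\bar1}$ is a submodule of the bundle module $F$, dense at every point, and
$$
(f\xi)v-\xi(fv)=-\tfrac32\,\xi(f)\,v\qquad(v\in F).
$$
This formula gives $F_p^k\supset\gm_p^kF$ and $\V F=F$. Lemma \ref{detect}, applied to $F/L_{\bar1}$, shows that $L_{\bar1}=F$. The bracket induces an isomorphism $F\otimes_AF\to\V$, since it does so on every formal disc.
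\end{proof}

\section{The case of the torus}\label{Torus}

In this section, $A=\C[t_1^{\pm1},\dots,t_n^{\pm1}]$, with its grading by $\Z^n$. The finiteness hypothesis then follows from the numerical condition of Kac and van de Leur.

\subsection{Superconformal algebras of dimension $n$}
Let $\Gamma\subset\mathbb{Q}^n$ be a lattice containing $\Z^n$. An \textit{$n$-dimensional superconformal algebra} is a graded Lie superalgebra $L=\bigoplus_{\lambda\in\Gamma}L_\lambda$ such that:
\begin{enumerate}
\item[(a)] $L$ has no graded ideals other than $0$ and $L$;
\item[(b)] the dimensions of the $L_\lambda$ are bounded;
\item[(c)] $\V$, with its standard grading, is a graded subalgebra of $L_{\bar0}$.
\end{enumerate}

\begin{thm}\label{torus}
Let $L$ be an $n$-dimensional superconformal algebra. Then $L$ is a simple extension of finite type. There exist a supertorus $Y$, with
$$
\Oc(Y)=\C[s_1^{\pm1},\dots,s_n^{\pm1}]\otimes\Lambda(\theta_1,\dots,\theta_r),
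$$
a $\Gamma$-grading for which the coordinates are homogeneous, and a $\g$-structure $R$ made of graded subbundles, with $\g$ in the list \eqref{list}, such that $L$ is isomorphic as a graded algebra to the unique minimal ideal of $\Vect(Y,R)$. This ideal has finite codimension. Every algebra $\g$ in \eqref{list} occurs.
\end{thm}

We use the following theorem of Billig and Futorny \cite{BF}. A non-trivial simple weight $\V$-module with bounded multiplicities is a module of tensor fields $t^\alpha A\otimes V$, where $\alpha\in\C^n$ and $V$ is a finite-dimensional $\mathfrak{gl}_n$-module, or a module of exact forms $d(t^\alpha\Omega^k)$. In particular, it is a quotient of a bundle module, and its weights fill a coset of $\Z^n$, with the possible exception of $0$.

\begin{lem}\label{length}
An $n$-dimensional superconformal algebra $L$ is a $\V$-module of finite length and of finite type, and it is simple.
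\end{lem}

\begin{proof}
Let $h_i$ be the derivation equal to $\lambda_i-\ad(t_i\partial_{t_i})$ on $L_\lambda$. The $h_i$ commute with each other and with $\V$. Decompose $L=\bigoplus_\gamma L(\gamma)$ according to the class of the degree modulo $\Z^n$ and to the joint generalized eigenvalue of the $h_i$. Each $L(\gamma)$ is a graded $\V$-submodule, and $[L(\gamma),L(\gamma')]\subset L(\gamma+\gamma')$.

On a graded-simple subquotient of $L(\gamma)$, the $h_i$ act by scalars determined by $\gamma$. Such a subquotient is therefore a simple weight module with bounded multiplicities. Choose two degrees in each class of $\Gamma/\Z^n$. A non-trivial simple subquotient is non-zero in one of the chosen degrees, and a trivial one is concentrated in a degree determined by $\gamma$. It follows that each $L(\gamma)$ has finite length, and that only finitely many $L(\gamma)$ have a non-trivial composition factor. Since $\V$ is perfect, it acts by zero on the others.

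By (a) and Lemma \ref{cont}, $L=\V L+[\V L,\V L]$. So only finitely many $L(\gamma)$ are non-zero, and $L$ has finite length. It is of finite type by Proposition \ref{class}.

The algebra $L$ is perfect and has finite length as a $\V$-module. Hence it has maximal ideals, and only finitely many, since it maps onto the product of any finite family of distinct simple quotients. The torus $H=\Hom(\Gamma,\C^\times)$ acts on $L$ by automorphisms. Being divisible, it fixes each maximal ideal. A maximal ideal is thus graded, and so it is zero.
\end{proof}

\subsection{Proof of Theorem \ref{torus}}
By Lemma \ref{length}, Theorem \ref{main} applies to $L$. The torus $H$ acts algebraically on $X$ and on the bundles $\Lc_k$. It preserves $Z$, and hence its component $X'$. Its orbits in $X'$ are open, so the action is transitive, and $B=\C[s_1^{\pm1},\dots,s_n^{\pm1}]$ with homogeneous generators.

The construction of Section \ref{super} is $H$-equivariant. By \eqref{free}, some finite-dimensional graded subspace $\U'\subset\U$ generates $Q$ over $\Dc$. Then $\Oc$ is an $H$-stable subspace of the graded space $\Hom(\U',B)$, so it is graded. The graded $B$-module $F^*$ has a homogeneous basis, since the non-zero homogeneous elements of $B$ are invertible. Homogeneous lifts of the $s_i$ and of this basis give the required coordinates. The embedding of $L$ and the bundles $R^j$ are graded.

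The simple Lie superalgebra $\Vect(Y)$ also satisfies (a)--(c), so it has finite length over $\V$. Its subquotient $\Vect(Y,R)/L$ is a trivial module, and is therefore finite-dimensional.

The last assertion of the theorem is the following proposition.

\begin{prop}
For every $\g$ in \eqref{list}, there is a natural $\g$-structure $(Y,R)$ over the torus such that $L(Y,R)$ is an $n$-dimensional superconformal algebra.
\end{prop}

\begin{proof}
We first exhibit a continuous embedding $W_n\subset\g$, using the descriptions in \cite{CK2}. Since $W_n$ is perfect, passing to a derived algebra causes no difficulty.
\begin{enumerate}
\item[\textbullet] For $W(n,q)$ and $K(1,q)$, take the fields, respectively the Hamiltonians, that involve only the even variables.
\item[\textbullet] For $S(n,q)$, take $\xi\mapsto\xi+\dv(\xi)\,\theta_1\partial_{\theta_1}$.
\item[\textbullet] For $HO$ and $KO$, take the Hamiltonians $\sum f_i(x)\theta_i$.
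\item[\textbullet] For $SKO$ with $\beta\neq-1$, take the solutions of \eqref{sko}. They multiply the function $\theta_1\cdots\theta_n\tau$ by $(n+2-n\beta)g$. So for $\beta=(n+2)/n$ they also lie in $SKO^\sim$.
\item[\textbullet] The even parts of $E(1,6)$ and $E(3,6)$ are semidirect products of $W_n$ with a current algebra, and that of $E(4,4)$ is $W_4$.
\item[\textbullet] The even part of $E(3,8)$ is an extension of $W_3\ltimes(\Omega^0\otimes\mathfrak{sl}_2)$ by closed $2$-forms. The cocycle is $-\frac12\,d\,\dv(\xi)\wedge d\,\dv(\eta)$ on vector fields and $\mathrm{tr}(ab)\,df\wedge dg$ on currents $f\otimes a$, $g\otimes b$. The two terms cancel on the elements $\xi+\frac12\dv(\xi)\otimes\mathrm{diag}(1,-1)$.
\end{enumerate}

As in the proof of Theorem \ref{local}, $W_n\cap\g^0$ is the stabilizer of the origin. The constant fields $\partial_i\in W_n$ thus act on the model as commuting even fields, independent at the origin. Choose coordinates $(x,\theta)$ in which they are the $\partial/\partial x_i$.

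The subbundles spanned by the jets of $\g$ are stable under the $\partial_i$, so they are spanned by sections independent of $x$. Setting $t_i=e^{x_i}$, we obtain a $\g$-structure $R$ on a supertorus $Y$, invariant under translations. For $\lambda\in\Z^n$, the element $e^{\lambda\cdot x}\partial_i$ of $W_n$ is an eigenvector of the operators $\ad\,\partial_j$. Its image in $\g$ is therefore $t^\lambda$ times a field independent of $x$.

This defines a graded homomorphism $\V\to\Vect(Y,R)$ lifting the action on the torus. It satisfies the hypothesis of (D2) at $t=1$ by continuity, and at every point by translation. So the structure is natural. By Theorem \ref{main}(i), the graded subalgebra $L(Y,R)$ of $\Vect(Y)$ is simple, and it satisfies (b) and (c).
\end{proof}

\begin{rem}
The minimal ideal may be smaller than $\Vect(Y,R)$. This already happens for the contact algebra with four odd variables on the circle, see \cite{KvdL,MMZ}.
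\end{rem}

\section{Appendix: proofs of the auxiliary statements}\label{Appendix}

\subsection{Proof of Lemma \ref{comm}}
For $f,g,h\in A$ and $\xi\in\V$, one has
$$
[f\xi,gh\,\xi]-[fh\,\xi,g\xi]=2fg\,\xi(h)\,\xi.
$$
Hence, for $u\in\ga$ and $w\in\gb$, the image of $u_{13}w_{23}\big((\xi\otimes h\xi-h\xi\otimes\xi)\otimes z\big)$ is $2uw\,(\xi(h)\xi\otimes z)$. The fields $\xi(h)\xi$ span every tangent space, so they generate the $A$-module $\V$. Since $\ga\gb$ is an ideal, the first assertion follows. For the second, take $C=Z=\C$.

\subsection{Proof of Lemma \ref{proj}}
This is the usual argument for modules with a connection. Localize at a point, and choose a minimal system of homogeneous generators $e_i$. Suppose that there is a non-trivial relation $\sum f_ie_i=0$. Choose one for which the least order of vanishing $s$ of the $f_i$ is as small as possible. By minimality of the generators, $s\geq1$.

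Since the acting fields span the tangent space, one of them, $v$, sends some $f_i$ to a function of order $s-1$. Apply $v$ to the relation and express the $ve_i$ through the generators. The new coefficients differ from the $v(f_i)$ by terms of order at least $s$. This contradicts the choice of $s$, so the module is locally free.

\subsection{Proof of Proposition \ref{class}}
The assertions on trivial modules and on quotients are immediate.

(i) \textit{Bundle modules.} Let $E$ be a bundle module. The maps $(\xi,\eta)\mapsto\xi\eta v$ are bidifferential of bounded order, so $E$ is local by (D1). Also by (D1), the action $\V\otimes E\to E$ vanishes on $I^l(\V\otimes E)$ for some $l$. The image of $A\otimes\V E$ in $J^kE$ is therefore a quotient of
$$
(A\otimes\V\otimes E)\big/(I_{12}^k+I_{23}^l)(A\otimes\V\otimes E),
$$
which is finitely generated over the first factor. It remains to show that $E/\V E$ is finite-dimensional.

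The operators $\rho(f,\xi):v\mapsto(f\xi)v-\xi(fv)$ are $A$-linear, and
$$
[\eta,\rho(f,\xi)]=\rho(\eta(f),\xi)+\rho(f,[\eta,\xi]).
$$
The sum $E_1$ of their images is thus stable under $A$ and $\V$, and it lies in $\V E$. The formula $v\cdot\xi=-\xi v$ makes $E/E_1$ a right module over the differential operators on $X$, finitely generated over $A$. The space $E/\V E$ is the top de Rham cohomology of the corresponding flat connection. It is finite-dimensional, since direct images of holonomic modules are holonomic \cite[Theorem 3.2.3]{HTT}.

(ii) \textit{Extensions of modules.} The sequence $J^kM'\to J^kM\to J^k(M/M')\to0$ is exact, so only locality has to be checked. The argument is a coordinate-free version of the one used for differentiators in \cite{BF}.

Let $M'$ and $M/M'$ be local of order $m\geq2$. Number the arguments $\xi,\xi',\eta,\eta'$ by $1,2,3,4$, and set
$$
\Pi=(I_{13}I_{14}I_{23}I_{24})^m\,\V^{\otimes4}.
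$$
The map $\xi\eta\xi'\eta'$, with values in $\End(M)$, vanishes on $I_{13}^mI_{24}^m\V^{\otimes4}$: the last two factors send $M$ into $M'$, and the first two kill $M'$. The bracket of $\V$ is local of order $2$, so $\xi[\xi',\eta]\eta'$ vanishes on $I_{23}^2\V^{\otimes4}$. Hence $\xi\xi'\eta\eta'$ vanishes on $\Pi$.

The space $\Pi$ is stable under the exchanges $\xi\leftrightarrow\xi'$ and $\eta\leftrightarrow\eta'$, so $[\xi,\xi'][\eta,\eta']$ vanishes on it as well. Apply Lemma \ref{comm} to the pair $\xi,\xi'$, with $C=A\otimes A$ and $Z=\V\otimes\V$. It shows that $(\xi,\eta,\eta')\mapsto\xi[\eta,\eta']$ vanishes on $I_{12}^{2m}I_{13}^{2m}\V^{\otimes3}$. Applying the lemma to the pair $\eta,\eta'$, we conclude that $M$ is local of order $4m$.

\end{document}
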